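\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Unif}{\mathrm{Unif}}

\title{The optimal worst case of Shellsort with insertion and bubble passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sorting algorithms that make a fixed sequence of passes over an array, each pass being an
insertion pass, as in Shellsort, or a bubble pass, as in comb sort and shaker sort. The best
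worst-case bound for such an algorithm has been Pratt's $O(n\log^2 n)$, while the lower bound of
Plaxton, Poonen and Suel is $\Omega(n(\log n/\log\log n)^2)$. We close this gap by showing that the
lower bound is attained. Our algorithm lets bubble passes run slightly ahead of insertion passes,
and a single infinite table of increments serves for all $n$. The proof treats a pass as acting on
the inversions of a labeled forest, and controls these inversions through a discrete uniform step
along a random path of the forest. Both kinds of passes are needed in the proof, and for insertion
passes alone the gap remains.

\medskip\noindent\textbf{MSC classes:} 68P10, 68W40, 60C05
\end{abstract}

\section{Introduction}

\subsection{Inversions along a fixed increment}

Let $\lambda$ be a permutation of $\{1,\dots,n\}$, viewed as an array with the key $\lambda(x)$ in
position $x$. Two positions $x<y$ form an \emph{inversion} if $\lambda(x)>\lambda(y)$. Insertion
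sort removes inversions one at a time and therefore needs quadratic time. In 1959,
Shell~\cite{Shell} proposed to speed it up by first comparing keys that are far apart. The
resulting algorithm and its variants are surveyed by Knuth~\cite[Section 5.2.1]{Knuth} and
Sedgewick~\cite{Sedgewick}.

Fix an integer $h\ge1$, called an \emph{increment}. Joining each position $x$ to $x+h$ gives a
forest $F_h$ of paths, which we root at their left ends. Let $I_h(\lambda)$ be the number of
inversions $x<y$ with $x\equiv y\pmod h$. This is the number of inversions of the labeled forest
$F_h$, in the sense of Cai, Holmgren, Janson, Johansson and Skerman~\cite{CHJJS}. The array is
\emph{$h$-sorted} if $I_h(\lambda)=0$.

A \emph{compare-exchange} at $(x,y)$, where $x<y$, compares the keys in these positions and
exchanges them if they are out of order. There are three classical \emph{passes} with
increment~$h$.
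\begin{itemize}
\item A \emph{forward bubble pass} performs a compare-exchange at $(x-h,x)$ for $x=h+1,\dots,n$.
\item A \emph{backward bubble pass} does the same for $x=n,\dots,h+1$.
\item An \emph{insertion pass} is like a forward bubble pass, except that an exchange at $(x-h,x)$
is followed by compare-exchanges at $(x-2h,x-h)$, $(x-3h,x-2h),\dots$, until the moving key stops
or reaches the root of its path.
\end{itemize}
An insertion pass $h$-sorts the array. It makes exactly $I_h(\lambda)$ exchanges and at most
$n+I_h(\lambda)$ comparisons. A bubble pass makes at most $n$ comparisons. Passes with $h\ge n$ are
empty.

We measure disorder one threshold at a time. A \emph{binary array} is a function
$a:\Z\to\{0,1\}$ that equals $0$ far to the left and $1$ far to the right. For $0\le t\le n$, the
\emph{threshold array} $a_t$ of $\lambda$ equals $\mathbf 1_{\lambda(x)>t}$ for $1\le x\le n$,
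equals $0$ for $x\le 0$, and equals $1$ for $x>n$. Given a binary array $a$, put
\[
u(y)=|\{x\le y:a(x)=1\}|,\qquad v(y)=|\{x>y:a(x)=0\}|.
\]
The difference $u(y)-v(y)$ increases by one with $y$, so there is a unique $t$ with $u(t)=v(t)$.
We call it the \emph{center} of $a$; the center of $a_t$ is $t$. Define
\begin{equation}\label{eq:defs}
s(a)=u(t),\qquad
\Phi(a)=\sum_{y\le t}u(y)+\sum_{y>t}v(y),\qquad
J_d(a)=|\{x:a(x)=1,\ a(x+d)=0\}|.
\end{equation}
Thus $s(a)$ counts the misplaced ones and $J_d(a)$ counts the inversions at distance $d\ge0$. We
will see that $\Phi(a)$ is the total number of inversions of $a$. We call $a$ \emph{$d$-sorted} if
$J_d(a)=0$. Note that $\lambda$ is $d$-sorted if and only if all its threshold arrays are.

Passes act on binary arrays in the natural way, and they commute with taking thresholds (see
Section~\ref{sec:pass}). Everything that we need to know about a single pass is in the next lemma.

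\begin{lemma}\label{lem:pass}
Let $\lambda$ be a permutation, $a$ a binary array, and $P$ a pass with increment $h$.
\begin{enumerate}[(i)]
\item We have $I_h(\lambda)\le \frac4h\sum_{t=1}^{n}s(a_t)$.
\item We have $s(Pa)\le s(a)$ and $J_d(Pa)\le J_d(a)$ for every $d$.
\item If $P$ is a forward bubble pass, then $\Phi(a)-\Phi(Pa)\ge hJ_h(a)$.
\end{enumerate}
\end{lemma}

\subsection{Inversions in sequences of passes}

A \emph{schedule} for length $n$ is a finite sequence of passes that sorts every permutation of
length $n$. It may depend on $n$ but not on the input, and its increments may come in any order.
Shellsort uses insertion passes only. Comb sort, due to Dobosiewicz~\cite{Dob}, uses forward bubble
passes, and the shaker sort of Incerpi and Sedgewick~\cite{IS87} uses bubble passes in both
directions. The \emph{cost} of a schedule is the largest number of comparisons that it makes on any
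input. Let $C(n)$ be the smallest cost of a schedule for length $n$, and write
\[
L=\frac{\log n}{\log\log n}.
\]

Pratt~\cite{Pratt} showed that the increments $2^i3^j<n$, taken in decreasing order, have cost
$O(n\log^2n)$, with insertion passes or with bubble passes. Later constructions reduced the number
of passes at the price of a higher cost~\cite{IS85}, but to our knowledge no schedule of cost
$o(n\log^2 n)$ has been found. In the other direction, Cypher~\cite{Cypher} proved that Shellsort
networks with decreasing increments have size $\Omega(n\log^2n/\log\log n)$. Plaxton, Poonen and
Suel~\cite{PPS,Poonen,PS} proved that Shellsort has cost $\Omega(nL^2)$ for any increments in any
order, and Poonen~\cite{Poonen} also treated variants such as shaker sort. The factor
$(\log\log n)^2$ between this bound and Pratt's has remained since 1992.

Recent work concerns other aspects of the algorithm. Du and Wan~\cite{DW} showed that Shellsort can
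run in time $O(n\log n)$ on average; see also Yu~\cite{Yu} for an approach through thresholds and
spectral estimates. Zang~\cite{Zang} proved worst-case lower bounds for nearly geometric
increments. Goodrich~\cite{G11,G14} gave two relatives of Shellsort with $O(n\log n)$ comparisons,
but they compare keys along random matchings or expanders and do not consist of passes with fixed
increments.

\subsubsection*{The upper bound}

For $j\ge1$, let $H_j=\lceil (j!)^{1/5}\rceil$. Choose $10j$ integers $g$ uniformly from
$\{H_j,\dots,2H_j-1\}$, all choices being independent, and let $\cH_j$ be the list of the $20j$
numbers $g$ and $g+1$. Repetitions are kept. These lists are drawn once and then fixed.

Given $n$, let $R$ be the least $j\ge3$ with $H_j\ge n$. The schedule $S_n$ consists of rounds
$j=R,R-1,\dots,3$, followed by an insertion pass with increment $1$. Round $j$ has two parts:
\begin{enumerate}[(a)]
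\item an insertion pass for each entry of $\cH_j$;
\item a forward bubble pass for each entry of $\cH_{j-2}$.
\end{enumerate}
The last pass ensures that $S_n$ sorts, whatever the lists are.

\begin{theorem}\label{thm:upper}
The schedule $S_n$ has $O(L^2)$ passes. For almost every choice of the lists $(\cH_j)_{j\ge1}$
there is a constant $K$ such that, for every $n$ and every input, each pass of $S_n$ makes at most
$Kn$ comparisons. In particular, $S_n$ has cost $O(nL^2)$.
\end{theorem}

\begin{remark}
Randomness serves only to find the lists. For one fixed good choice, the algorithm is deterministic
and the bound holds for all inputs of all lengths. The constants in our proof are very large, and we
make no practical claim.
\end{remark}

\begin{remark}\label{rem:pure}
The schedule $S_n$ uses two kinds of passes, and its increments are not monotone. We do not
determine the optimal cost when only insertion passes are allowed. For that class our argument falls
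short; Remark~\ref{rem:missing} identifies the exchanges that it fails to count.
\end{remark}

Part of the proof resembles the method of~\cite{CHJJS}. There the inversions of a randomly
labeled tree are split into discrete uniform contributions, one for each node. The calculations
then rest on the explicit transform of a discrete uniform variable, and on writing a sum of squares
as a count of pairs with a common ancestor. In the worst case the labels are not random, and
our uniform variable is a distance along a path: we pick an increment $h$ from a list and go a
uniform number of steps down $F_h$. The same transform, and the corresponding count of pairs with a
common descendant, give two estimates for an arbitrary binary array (Lemmas~\ref{lem:sorted}
and~\ref{lem:almost}).

The two parts of a round then support each other. The insertion passes are cheap when $s$ is small,
and they make $\Phi$ small. When $\Phi$ is small, the bubble passes can do only a little work on
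average. This forces the array to be almost sorted for their increments, which makes $s$ small
enough for the next round.

\subsubsection*{The lower bound}

For Shellsort, the next theorem is the result of Plaxton, Poonen and Suel, up to the value of the
constant. We claim no novelty for it, but we include a short proof that covers all mixtures of
passes.

\begin{theorem}\label{thm:lower}
For large $n$, every schedule for length $n$ has cost at least $nL^2/200$.
\end{theorem}

The two theorems determine the order of $C(n)$.

\begin{corollary}
As $n\to\infty$,
\[
C(n)=\Theta\left(n\Bigl(\frac{\log n}{\log\log n}\Bigr)^2\right).
\]
\end{corollary}

Section~\ref{sec:pass} treats a single pass and proves Lemma~\ref{lem:pass}.
Section~\ref{sec:list} contains the two estimates for one list of increments, and
Section~\ref{sec:upper} combines them into a proof of Theorem~\ref{thm:upper}.
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, which depends only on
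Lemma~\ref{lem:pass}.

\section{A fixed pass}\label{sec:pass}

An insertion pass has the same effect if its inner loop always continues to the root, since the
additional compare-exchanges act on a part of the path that is already sorted. So every pass has
the effect of a fixed sequence of compare-exchanges. Such a sequence commutes with nondecreasing
maps of the keys. Hence the threshold arrays of the output are obtained by applying the pass to the
threshold arrays of the input. This is the familiar zero-one principle~\cite[Section 5.3.4]{Knuth}.

To apply a pass $P$ to a binary array $a$, take an interval such that $a=0$ to its left and $a=1$
to its right, and run $P$ on this interval. The result does not depend on the interval. Indeed, an
insertion pass sorts each residue class modulo $h$, while the forward and backward bubble passes
produce the arrays
\[
x\mapsto\min\Bigl(a(x+h),\ \max_{k\ge0}a(x-kh)\Bigr),\qquad
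x\mapsto\max\Bigl(a(x-h),\ \min_{k\ge0}a(x+kh)\Bigr).
\]
It follows that $P$ commutes with translations, that $a\le b$ implies $Pa\le Pb$, and that
$\sum_x(Pa(x)-a(x))=0$.

Now consider the exchange of a one at $x$ with a zero at $x+h$. It lowers both $u(y)$ and $v(y)$ by
one for $x\le y<x+h$, and changes no other value of $u$ or $v$. Therefore
\begin{equation}\label{eq:exchange}
\text{the exchange keeps the center, does not increase $s$, and lowers $\Phi$ by exactly $h$.}
\end{equation}
Sorting $a$ by exchanges with $h=1$ shows that $\Phi(a)$ is its number of inversions.

\begin{proof}[Proof of Lemma~\ref{lem:pass}]
(i) We adapt the comparison between inversions and displacements of Diaconis and Graham~\cite{DG}.
If $x<y$ is an inversion, then
\[
(\lambda(x)-x)+(y-\lambda(y))>y-x,
\]
so one of the two terms on the left exceeds $(y-x)/2$. Charge the inversion to the corresponding
position. Counting only inversions with $h\mid y-x$, a position $x$ is charged at most
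$2|\lambda(x)-x|/h$ times. Moreover $s(a_t)=|\{x:x\le t<\lambda(x)\}|$, and thus
\[
I_h(\lambda)\le\frac2h\sum_x|\lambda(x)-x|
=\frac4h\sum_x\max(\lambda(x)-x,0)=\frac4h\sum_{t=1}^n s(a_t).
\]

(ii) The claim for $s$ follows from \eqref{eq:exchange}. For $J_d$ we use an argument of Crandall
and Tartar~\cite{CT}. Let $b(x)=a(x+d)$, and write $\vee$ for the pointwise maximum. Then
$J_d(a)=\sum_x((a\vee b)-b)(x)$. Since $Pb(x)=Pa(x+d)$ and $Pa\vee Pb\le P(a\vee b)$,
\[
J_d(Pa)=\sum_x\bigl((Pa\vee Pb)-Pb\bigr)(x)
\le\sum_x\bigl(P(a\vee b)-Pb\bigr)(x)=\sum_x\bigl((a\vee b)-b\bigr)(x)=J_d(a).
\]

(iii) Suppose that $a(x)=1$ and $a(x+h)=0$. When the pass reaches the pair $(x,x+h)$, position $x$
holds $\max_{k\ge0}a(x-kh)=1$, and position $x+h$ has not been touched. So an exchange occurs.
Hence there are at least $J_h(a)$ exchanges, and \eqref{eq:exchange} applies to each of them.
\end{proof}

The case $J_d(a)=0$ of (ii) says that a $d$-sorted array stays $d$-sorted under every pass. For
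insertion passes this is classical~\cite[Section 5.2.1]{Knuth}.

We also need to recover $s(a)$ from the numbers $J_d(a)$.

\begin{lemma}\label{lem:J}
Let $a$ be a binary array and let $s=s(a)$.
\begin{enumerate}[(i)]
\item For $d,d'\ge0$, we have $J_{d+d'}(a)\le J_d(a)+J_{d'}(a)$.
\item If $s\ge1$, then $J_d(a)\ge s/16$ for some $d$ with $1\le d\le4s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a(x)>a(x+d+d')$, then $a(x)>a(x+d)$ or $a(x+d)>a(x+d+d')$.

(ii) Let $t$ be the center. There are $s$ ones in $(-\infty,t]$ and $s$ zeros in $(t,\infty)$. Call
such a one or zero \emph{far} if it lies outside $(t-2s,t+2s]$. For a far one at $x$, the interval
$(x,x+2s]$ lies in $(-\infty,t]$ and therefore contains at least $s$ zeros. So if at least $s/2$ of
the ones are far, then there are at least $s^2/2$ inversions at distance at most $2s$. The same
holds if at least $s/2$ of the zeros are far. Otherwise the ones and zeros that are not far form
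more than $s^2/4$ inversions at distance at most $4s$. In all cases
$\sum_{d=1}^{4s}J_d(a)\ge s^2/4$.
\end{proof}

\section{A fixed list of increments}\label{sec:list}

Write $e(\alpha)=e^{2\pi i\alpha}$, and let $\norm{\alpha}$ be the distance from $\alpha$ to the
nearest integer. Throughout this section, $H\ge1$ and $c\ge216^2$ are integers. A list $\cH$ of
integers in $[H,2H]$ is \emph{$(H,c)$-dispersed} if, for every real $\alpha$ with
$\norm\alpha\ge1/(cH)$, at least a quarter of its entries $h$ satisfy $\norm{\alpha h}\ge1/c$.

\subsection{Dispersed lists}

Random lists of length $O(\log H/\log c)$ are dispersed. As with the expansion of random Cayley
graphs~\cite{AR}, the proof is a union bound over frequencies. The saving of the factor $\log c$ is
what later produces the factor $(\log\log n)^2$.

\begin{lemma}\label{lem:random}
Let $g_1,\dots,g_m$ be independent and uniform on $\{H,\dots,2H-1\}$. Then the list
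$(g_1,g_1+1,\dots,g_m,g_m+1)$ is $(H,c)$-dispersed with probability at least $1-5Hc^{-m/4}$.
\end{lemma}

\begin{proof}
We may assume that $1/(cH)\le\alpha\le1/2$. If $\alpha\le1/(4H)$, then $1/c\le\alpha h\le1/2$ for
every entry $h$. If $\alpha\ge2/c$, then $\norm{\alpha g}+\norm{\alpha(g+1)}\ge\alpha\ge 2/c$ for
every integer $g$, so at least half of the entries have $\norm{\alpha h}\ge1/c$.

It remains to treat $1/(4H)<\alpha<2/c$. Let $\Gamma$ be the set of numbers $1/(4H)+k/(2cH)$, with
$k=0,1,\dots$, that are smaller than $2/c$. Then $|\Gamma|\le5H$. Every remaining $\alpha$ is within
$1/(2cH)$ of some $\gamma\in\Gamma$, and then $|\alpha g-\gamma g|\le1/c$ for $0\le g\le2H$.

Fix $\gamma\in\Gamma$. As $g$ runs through $\{H,\dots,2H-1\}$, the number $\gamma g$ comes within
$2/c$ of at most $\gamma H+2$ integers. Each of these accounts for at most
$4/(c\gamma)+1\le6/(c\gamma)$ values of $g$. Since $\gamma H\ge1/4$,
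\[
\Prob\{\norm{\gamma g_1}<2/c\}\le\frac{6(\gamma H+2)}{c\gamma H}\le\frac{54}{c}.
\]
The probability that $\norm{\gamma g_i}<2/c$ for at least $m/2$ indices $i$ is therefore at most
\[
2^m(54/c)^{m/2}=(216/c)^{m/2}\le c^{-m/4}.
\]
If this happens for no $\gamma\in\Gamma$, then for each remaining $\alpha$ more than $m/2$ of the
$g_i$ satisfy $\norm{\alpha g_i}\ge1/c$.
\end{proof}

For the rest of the section, fix an $(H,c)$-dispersed list $\cH$. Let $\mathbf h$ be a uniformly
random entry of $\cH$, let $U\sim\Unif\{0,\dots,c-1\}$ be independent of it, and put
\[
X=U\mathbf h .
\]
Thus $x+X$ is the node $U$ steps below $x$ in the forest $F_{\mathbf h}$, extended to $\Z$. Note
that $0\le X\le 2cH$.

\begin{lemma}\label{lem:transform}
\begin{enumerate}[(i)]
\item If $\norm\alpha\ge1/(cH)$, then $|\E\, e(\alpha X)|\le7/8$.
\item For every real $\alpha$ and every $d$ with $0\le d\le2H$,
\[
|1-e(\alpha d)|^2\le50\,\E|1-e(\alpha X)|^2 .
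\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The transform of the discrete uniform variable (cf.~\cite[Lemma 2.1]{CHJJS}) satisfies
\[
|\E\, e(\beta U)|=\left|\frac{e(c\beta)-1}{c(e(\beta)-1)}\right|\le\frac1{2c\norm\beta},
\qquad\beta\notin\Z.
\]
For $\beta=\alpha h$, this is at most $1/2$ for at least a quarter of the entries $h$. For the
other entries we use the trivial bound $1$.

(ii) If $\norm\alpha\ge1/(cH)$, then by (i) the right-hand side is at least $100/8>4$. Otherwise we
may assume that $0\le\alpha<1/(cH)$. The event $1\le U\le c/4$ has probability at least $1/5$. On
this event $\alpha H\le\alpha X\le1/2$, so $|1-e(\alpha X)|=2\sin(\pi\alpha X)\ge4\alpha H$. Hence
the right-hand side is at least $160\alpha^2H^2$, while the left-hand side is at most
$(4\pi\alpha H)^2\le160\alpha^2H^2$.
\end{proof}

\subsection{Sorted arrays}

Suppose that an array is sorted for all of $\cH$ and has few misplaced entries. We show that the
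number of misplaced entries then decays geometrically with the distance from the center. The
passage from a spectral bound to growth is the usual one for expanders~\cite{Tanner}.

\begin{lemma}\label{lem:sorted}
If the binary array $a$ is $h$-sorted for every $h\in\cH$ and $s(a)\le H$, then
$\Phi(a)\le20cH^2$.
\end{lemma}

\begin{proof}
Let $t$ be the center, fix $y\le t$, and let $B=\{x\le y:a(x)=1\}$. Then $|B|=u(y)\le H$. Define
\[
f(z)=\sum_{x\in B}\Prob\{x+X=z\},
\]
a weighted count of the ancestors of $z$ in $B$. Clearly $\sum_zf(z)=|B|$. The sum of the squares of
$f$ counts pairs in $B$ with a common descendant. Namely, if $X'$ is an independent copy of $X$ and
$\hat B(\alpha)=\sum_{x\in B}e(\alpha x)$, then
\[
\sum_zf(z)^2=\sum_{x,x'\in B}\Prob\{x+X=x'+X'\}
=\int_0^1|\hat B(\alpha)|^2\,|\E\, e(\alpha X)|^2\,d\alpha .
\]
On the set $\norm\alpha<1/(cH)$, we bound the integrand by $|B|^2$. Elsewhere we use
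Lemma~\ref{lem:transform}(i) and $\int_0^1|\hat B|^2=|B|$. This gives
\[
\sum_zf(z)^2\le\frac{2|B|^2}{cH}+\frac{49}{64}|B|\le\frac45|B| .
\]
By the Cauchy--Schwarz inequality, the support of $f$ has at least $\frac54|B|$ points. Each such
point has the form $z=x+kh$ with $x\in B$, $0\le k<c$ and $h\in\cH$. So $z\le y+2cH$, and $a(z)=1$
because $a$ is $h$-sorted. We have proved that
\[
u(y)\le\tfrac45\,u(y+2cH),\qquad y\le t.
\]
Iterating, we get $u(t-r)\le(4/5)^{\lfloor r/(2cH)\rfloor}H$ for $r\ge0$, and hence
$\sum_{y\le t}u(y)\le10cH^2$. The same argument for the array $x\mapsto1-a(-x)$ gives
$\sum_{y\ge t}v(y)\le10cH^2$. The claim follows from \eqref{eq:defs}.
\end{proof}

\subsection{Almost sorted arrays}

Bubble passes do not make an array exactly sorted for their increments. The next lemma shows that
a weak approximation is enough to bound $s$.

\begin{lemma}\label{lem:almost}
If the binary array $a$ satisfies $\E J_{\mathbf h}(a)\le H/128$, then $s(a)\le832cH$.
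\end{lemma}

\begin{proof}
We drop $a$ from the notation. For $d\ge0$, let $V(d)=\sum_x(a(x+d)-a(x))^2$. The differences
$a(x+d)-a(x)$ lie in $\{-1,0,1\}$, their sum is $d$, and exactly $J_d$ of them equal $-1$. Hence
\[
V(d)=d+2J_d .
\]
The function $\delta(x)=a(x+1)-a(x)$ has finite support, and
$a(x+d)-a(x)=\sum_{k=0}^{d-1}\delta(x+k)$. With $\hat\delta(\alpha)=\sum_x\delta(x)e(\alpha x)$,
Parseval's identity gives
\[
V(d)=\int_0^1|1-e(\alpha d)|^2\,\frac{|\hat\delta(\alpha)|^2}{|1-e(\alpha)|^2}\,d\alpha .
\]
So $V(d)\le50\,\E V(X)$ for $0\le d\le2H$, by Lemma~\ref{lem:transform}(ii). Now $\E X\le cH$, and
Lemma~\ref{lem:J}(i) gives $\E J_X\le\E U\cdot\E J_{\mathbf h}\le cH/256$. Consequently,
\begin{equation}\label{eq:short}
J_d\le\tfrac12V(d)\le25\,(\E X+2\,\E J_X)\le26cH,\qquad 0\le d\le2H.
\end{equation}

Choose $h\in\cH$ with $J_h\le H/128$. Any $d\ge0$ can be written as $kh+d'$ with $k\le d/H$ and
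$0\le d'<2H$. By Lemma~\ref{lem:J}(i) and \eqref{eq:short},
\[
J_d\le kJ_h+J_{d'}\le\frac d{128}+26cH .
\]
If $s\ge1$, take the $d\le4s$ supplied by Lemma~\ref{lem:J}(ii). Then $s/16\le s/32+26cH$, which is
the claim.
\end{proof}

\section{A sequence of lists}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Round $j$ has fewer than $40j$ passes, so $S_n$ has $O(R^2)$ passes. If $R>3$, then $H_{R-1}<n$
and so $(R-1)!<n^5$. Stirling's formula gives $R=O(L)$, which proves the first claim.

Let $c_j=\lceil j^{1/10}\rceil$. Since $H_j\le2j^{j/5}$, Lemma~\ref{lem:random} with $m=10j$ shows
that, for large $j$, the list $\cH_j$ fails to be $(H_j,c_j)$-dispersed with probability at most
\[
5H_jc_j^{-10j/4}\le10j^{j/5-j/4}=10j^{-j/20}.
\]
By the Borel--Cantelli lemma, almost surely only finitely many lists fail. Fix lists with this
property.

We have $H_j/H_{j-1}\sim j^{1/5}$, and thus $c_j(H_j/H_{j-2})^2\sim j^{9/10}=o(j)$ and
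$c_{j-2}=o(H_{j-1}/H_{j-2})$. So there is $j_0\ge4$ such that, for all $j\ge j_0$, we have
$c_{j-2}\ge216^2$, the list $\cH_{j-2}$ is $(H_{j-2},c_{j-2})$-dispersed, and
\begin{equation}\label{eq:para}
c_jH_j^2\le\frac{(j-2)H_{j-2}^2}{128},\qquad 832\,c_{j-2}H_{j-2}\le H_{j-1}.
\end{equation}

Fix $n$ and an input. We follow its threshold arrays through the schedule, and say that $(A_j)$
holds at a given time if
\[
s(a_t)\le H_j\qquad\text{for all }t .
\]
By Lemma~\ref{lem:pass}(ii), once $(A_j)$ holds, it continues to hold. Initially $(A_R)$ holds,
since $H_R\ge n$. Suppose that $j\ge j_0$ and that $(A_j)$ holds at the start of round $j$. We show
that each pass of the round makes at most $5n$ comparisons and that $(A_{j-1})$ holds at its end.

\smallskip
\emph{The insertion passes.} Each has an increment $h\ge H_j$. By Lemma~\ref{lem:pass}(i) and
$(A_j)$, it makes at most $4nH_j/h\le4n$ exchanges, and so at most $5n$ comparisons. By
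Lemma~\ref{lem:pass}(ii), after the last of these passes every threshold array is $h$-sorted for
all $h\in\cH_j$. Lemma~\ref{lem:sorted} then gives
\begin{equation}\label{eq:Phi}
\Phi(a_t)\le20c_jH_j^2\qquad\text{for all }t .
\end{equation}

\emph{The bubble passes.} Each makes at most $n$ comparisons. Let $h_1,\dots,h_M$ be their
increments, where $M=20(j-2)$. Fix $t$, let $b_0$ be the threshold array in \eqref{eq:Phi}, and let
$b_i$ be this array after $i$ bubble passes. By parts (ii) and (iii) of Lemma~\ref{lem:pass},
\[
H_{j-2}J_{h_i}(b_M)\le h_iJ_{h_i}(b_{i-1})\le\Phi(b_{i-1})-\Phi(b_i).
\]
The right-hand sides telescope, and $\Phi(b_M)\ge0$. Using \eqref{eq:Phi} and \eqref{eq:para}, we
obtain
\[
\frac1M\sum_{i=1}^MJ_{h_i}(b_M)\le\frac{20c_jH_j^2}{20(j-2)H_{j-2}}\le\frac{H_{j-2}}{128}.
\]
Lemma~\ref{lem:almost}, applied to the list $\cH_{j-2}$, gives
$s(b_M)\le832\,c_{j-2}H_{j-2}\le H_{j-1}$. Since $t$ was arbitrary, $(A_{j-1})$ holds.

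\smallskip
By induction, every pass in a round $j\ge j_0$ makes at most $5n$ comparisons, and $(A_{j_0-1})$
holds after these rounds. If $R<j_0$, then $(A_{j_0-1})$ holds from the beginning. By
Lemma~\ref{lem:pass}(i), every remaining pass, including the final one, makes at most
$n+4nH_{j_0-1}$ comparisons. The theorem follows with $K=1+4H_{j_0-1}$.
\end{proof}

\begin{remark}\label{rem:missing}
Suppose that the bubble passes of $S_n$ are replaced by insertion passes. Then $J_{h_i}(b_M)=0$ for
all $i$, so the induction still goes through, and only the cost of the new passes is in question.
An exchange at distance $h$ of two keys that differ by $\Delta$ affects $\Delta$ threshold arrays.
By \eqref{eq:exchange}, it lowers $\sum_t\Phi(a_t)$ by $h\Delta$. So \eqref{eq:Phi} shows that, in
a round $j\ge j_0$, the new passes make at most
\[
20nc_j^2(H_j/H_{j-2})^2=O(nj)
\]
exchanges with $\Delta\ge h/c_j$, for a total of $O(nL^2)$. What we cannot bound is the number of
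exchanges with $\Delta<h/c_j$. A bubble pass avoids this difficulty, because it never makes more
than $n$ exchanges.
\end{remark}

\section{An arbitrary sequence of passes}\label{sec:lower}

The idea of finding a range of sizes that contains few increments, and then an input that is
already sorted for these and all larger increments, is due to Plaxton, Poonen and
Suel~\cite{PPS,PS}. We build the input by Dirichlet's box principle.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p$ be the number of passes whose increment is at most $n/2$. Each of them makes at least $n/2$
comparisons, so we may assume that $p\le L^2/100$.

Put $N=\lceil\log^2n\rceil$. For large $n$, there are at least $L/5$ disjoint intervals
$(N^{i-1},N^i]$ with $\sqrt n\le N^i\le n/2$. One of them, say $(W/N,W]$, contains only $r\le L/20$
increments $h_1,\dots,h_r$ of the schedule. Let $Q=N^r+1$, so that $Q\le n^{1/4}$ for large $n$.

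Cut $[0,1)^r$ into $N^r$ boxes of side $1/N$. Two of the $Q$ points
$(kh_1/Q,\dots,kh_r/Q)\bmod1$, with $0\le k<Q$, lie in the same box. Taking the difference gives a
rational number $\alpha$, with reduced denominator $q\in[2,Q]$, such that
\[
\norm{\alpha h_i}<1/N,\qquad 1\le i\le r .
\]
(If $r=0$, take $\alpha=1/2$.) Define
\[
f(x)=x+W\norm{\alpha x},
\]
and let $\lambda$ be the permutation that ranks $f(1),\dots,f(n)$, with ties broken by position.

If $h>W$, then $f(x+h)-f(x)\ge h-W/2>0$. Also $f(x+h_i)-f(x)\ge h_i-W/N>0$. So $\lambda$ is
$h$-sorted for every increment $h>W/N$ of the schedule. By Lemma~\ref{lem:pass}(ii), this remains
true throughout. Hence all exchanges occur at distance at most $W/N$, and each of them removes at
most $2W/N$ inversions.

On the other hand, $\lambda$ has many inversions. Among any $q$ consecutive integers $x$, the
numbers $\alpha x\bmod 1$ run through all multiples of $1/q$. So at least $q/5$ of these integers
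satisfy $\norm{\alpha x}\ge1/3$, and at least $q/5$ satisfy $\norm{\alpha x}\le1/6$. Since
$q\le n^{1/4}=o(W)$, for large $n$ there are at least $n/11$ positions $x\le n/2$ with
$\norm{\alpha x}\ge1/3$. For each of them there are at least $W/31$ positions $y\in(x,x+W/6)$ with
$\norm{\alpha y}\le1/6$. Every such pair is an inversion, because
\[
f(y)-f(x)<\frac W6+\frac W6-\frac W3=0 .
\]
The schedule must remove all of these $nW/341$ or more inversions. It therefore makes at least
$nN/682$ exchanges, and at least as many comparisons. For large $n$, this exceeds $nL^2/200$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} N.~Alon and Y.~Roichman. Random Cayley graphs and expanders.
\emph{Random Structures Algorithms}, 5:271--284, 1994.

\bibitem{CHJJS} X.~S. Cai, C.~Holmgren, S.~Janson, T.~Johansson and F.~Skerman. Inversions in split
trees and conditional Galton--Watson trees. arXiv:1709.00216, 2017.

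\bibitem{CT} M.~G. Crandall and L.~Tartar. Some relations between nonexpansive and order preserving
mappings. \emph{Proc. Amer. Math. Soc.}, 78:385--390, 1980.

\bibitem{Cypher} R.~Cypher. A lower bound on the size of Shellsort sorting networks.
\emph{SIAM J. Comput.}, 22:62--71, 1993.

\bibitem{DG} P.~Diaconis and R.~L. Graham. Spearman's footrule as a measure of disarray.
\emph{J. Roy. Statist. Soc. Ser. B}, 39:262--268, 1977.

\bibitem{Dob} W.~Dobosiewicz. An efficient variation of bubble sort.
\emph{Inform. Process. Lett.}, 11:5--6, 1980.

\bibitem{DW} C.~Du and Z.~Wan. Shellsort with $O(n\log n)$ average-case complexity.
arXiv:2611.27671, 2026.

\bibitem{G11} M.~T. Goodrich. Randomized Shellsort: a simple data-oblivious sorting algorithm.
\emph{J. ACM}, 58(6), Article 27, 2011.

\bibitem{G14} M.~T. Goodrich. Zig-zag sort: a simple deterministic data-oblivious sorting algorithm
running in $O(n\log n)$ time. In \emph{Proc. 46th STOC}, pages 684--693, 2014.

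\bibitem{IS85} J.~Incerpi and R.~Sedgewick. Improved upper bounds on Shellsort.
\emph{J. Comput. System Sci.}, 31:210--224, 1985.

\bibitem{IS87} J.~Incerpi and R.~Sedgewick. Practical variations of Shellsort.
\emph{Inform. Process. Lett.}, 26:37--43, 1987.

\bibitem{Knuth} D.~E. Knuth. \emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}.
Addison-Wesley, second edition, 1998.

\bibitem{PPS} C.~G. Plaxton, B.~Poonen and T.~Suel. Improved lower bounds for Shellsort. In
\emph{Proc. 33rd FOCS}, pages 226--235, 1992.

\bibitem{PS} C.~G. Plaxton and T.~Suel. Lower bounds for Shellsort.
\emph{J. Algorithms}, 23:221--240, 1997.

\bibitem{Poonen} B.~Poonen. The worst case in Shellsort and related algorithms.
\emph{J. Algorithms}, 15:101--124, 1993.

\bibitem{Pratt} V.~R. Pratt. \emph{Shellsort and Sorting Networks}. PhD thesis, Stanford
University, 1972.

\bibitem{Sedgewick} R.~Sedgewick. Analysis of Shellsort and related algorithms. In
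\emph{Algorithms -- ESA '96}, Lecture Notes in Comput. Sci. 1136, pages 1--11, 1996.

\bibitem{Shell} D.~L. Shell. A high-speed sorting procedure. \emph{Comm. ACM}, 2(7):30--32, 1959.

\bibitem{Tanner} R.~M. Tanner. Explicit concentrators from generalized $N$-gons.
\emph{SIAM J. Algebraic Discrete Methods}, 5:287--293, 1984.

\bibitem{Yu} M.~Yu. Spectral contraction for Shellsort with restricted gaps.
arXiv:2612.04444, 2026.

\bibitem{Zang} Z.~Zang. Improved lower bounds of the time complexity of Shellsort.
arXiv:2607.08997, 2026.

\end{thebibliography}

\end{document}
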